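\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage{enumerate,geometry,tikz,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
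\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\title{The homeomorphism type and the Cantor-Bendixson rank\\ of the space of $\Z^d$-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Gangloff and A.~N\'u\~nez proved that the space of $\Z^d$-shifts has infinite Cantor-Bendixson rank when $d\ge2$, and conjectured that this rank is $\omega$. We prove that it is $\CK$, the first non-computable ordinal. We also determine the space up to homeomorphism: on any finite alphabet with at least two symbols, it is the one-point compactification of the disjoint union of all the effectively closed subsets of the Cantor space. Both results come from a realization theorem: every non-empty effectively closed set, ordered lexicographically, is isomorphic to the set of all subsystems of a shift of finite type. As a further consequence we obtain the exact complexity of deciding whether a shift of finite type is isolated, is a limit of isolated shifts, or lies in the Cantor-Bendixson residue.
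\end{abstract}

\vspace{1cm}

A family of dynamical systems can often be regarded as a topological space, and the shape of this space governs which properties are typical in the family. In symbolic dynamics the natural example is the space $\mathcal S^d$ of all $\Z^d$-shifts, with the Hausdorff metric. It is a countable union of compact open subspaces $\mathcal S^d(\A)$, one for each finite alphabet $\A\subset\Z$. Its study goes back to Sigmund \cite{Sigmund}, who showed that zero entropy is generic in dimension one. Frisch and Tamuz \cite{FT} later proved the same for amenable groups.

For $d=1$ the topology is completely understood. Pavlov and Schmieding \cite{PS} proved that when $|\A|\ge2$, the space $\mathcal S^1(\A)$ consists of a countable dense set of isolated points and of a Cantor set. This determines it up to homeomorphism, and its Cantor-Bendixson rank is one.

Much less is known for $d\ge2$. The isolated points are no longer dense \cite{Doucha}. Gangloff and N\'u\~nez \cite{GN} characterized them in terms of maximal subsystems, and used the $\times2\times3$ system to prove that the rank of $\mathcal S^d$ is at least $\omega$. They asked for its exact value and conjectured that it is $\omega$. More recently they characterized the second Cantor-Bendixson layer, in a general order-theoretic setting \cite{GN2}. We know of no lower bound beyond $\omega$, and our first result gives the exact value. We write $\mathcal T^d$ for the subspace of transitive shifts and $\CK$ for the least non-computable ordinal.

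\begin{thmx}\label{thm:A}
Let $d\ge2$ and $|\A|\ge2$. The spaces $\mathcal S^d$, $\mathcal S^d(\A)$ and $\mathcal T^d$ have Cantor-Bendixson rank $\CK$.
\end{thmx}

The rank is only one invariant, and we can in fact identify the space itself. Let $(P_e)_{e\in\N}$ be the standard enumeration of the effectively closed subsets (or $\Pi^0_1$ classes) of $\{0,1\}^\N$, and set
\[\HH:=\{1^\infty\}\cup\bigcup_{e\in\N}1^e0P_e .\]
This is the one-point compactification of the disjoint union of the sets $P_e$.

\begin{thmx}\label{thm:B}
Let $d\ge2$ and $|\A|\ge2$. The space $\mathcal S^d(\A)$ is computably homeomorphic to $\HH$, and $\mathcal S^d$ is homeomorphic to $\N\times\HH$. In particular, these spaces do not depend on the dimension or on the alphabet, up to homeomorphism.
\end{thmx}

The set $\Sub(X)$ of subsystems of a shift of finite type $X$ is clopen in $\mathcal S^d$. Both theorems come from the fact that this set can be prescribed.

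\begin{thmx}\label{thm:C}
Let $d\ge2$ and let $P\subset\{0,1\}^\N$ be non-empty and effectively closed. There exist a shift of finite type $X\subset\{0,1\}^{\Z^d}$ and a computable homeomorphism $\theta:P\to\Sub(X)$ such that $\theta(z)\subset\theta(z')$ if and only if $z\le z'$ in the lexicographic order.
\end{thmx}

This is an analogue for shifts of Hanf's theorem \cite{Hanf} that every computably enumerable Boolean algebra is the algebra of sentences of a finitely axiomatizable theory. Within symbolic dynamics, Salo and T\"orm\"a \cite{ST} constructed countable shifts of finite type whose orbit closures contain an infinite descending chain, or copies of all finite posets. T\"orm\"a \cite{Torma} determined the Cantor-Bendixson ranks of countable shifts of finite type, seen as spaces of configurations. Here we need to control \emph{all} the subsystems, including those formed by degenerate limit configurations.

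For this we use the self-simulating tilings of Durand, Romashchenko and Shen \cite{DRS}, which originate in the work of G\'acs \cite{Gacs}. We combine them with the \emph{diversification slots} that Durand and Romashchenko \cite{DR} introduced in order to make such tilings minimal. Their idea is to display in every macro-tile a copy of every small pattern that may occur. Our modification is to withhold a few marker symbols from the slots at each scale, and to let the computation decide which markers of one scale occur in a marker of the next. A subsystem is then determined by its markers. We give the construction in full.

Gangloff and N\'u\~nez also asked for a description of the closure of the isolated points, and conjectured a description of the Cantor-Bendixson residue. Theorem~\ref{thm:C} disproves the latter. It also shows that both sets are as complex as their definitions allow, even among shifts of finite type.

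\begin{thmx}\label{thm:D}
Let $d\ge2$. Given a finite set $\F$ of patterns on $\{0,1\}$, deciding whether it defines a shift $X_\F$ which is
\begin{enumerate}[(i)]
\item isolated in $\mathcal S^d$ is $\Sigma^0_3$-complete;
\item in the closure of the set of isolated points is $\Pi^0_4$-complete;
\item in the Cantor-Bendixson residue is $\Sigma^1_1$-complete.
\end{enumerate}
\end{thmx}

Section~\ref{sec.background} collects definitions and classical facts. Section~\ref{sec.realization} contains the construction and the proof of Theorem~\ref{thm:C}. In Section~\ref{sec.topology} we deduce Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}, and Section~\ref{sec.questions} lists some questions.

\section{Background}\label{sec.background}

\subsection{Shifts}

\subsubsection{Elementary definitions}

We mostly follow the notation of \cite{GN}. Alphabets are finite, and are identified with subsets of $\Z$ by renaming their symbols. The group $\Z^d$, with canonical basis $\be_1,\dots,\be_d$, acts on $\A^{\Z^d}$ by $\sigma^{\bu}(x)_{\bw}=x_{\bu+\bw}$. A \emph{shift} is a non-empty closed invariant subset of some $\A^{\Z^d}$. A \emph{pattern} is a map from a subset of $\Z^d$, its \emph{support}, to $\A$. It \emph{appears} in another pattern if one of its translates is a restriction of the latter. We set $\B_n:=\iv{-n}{n}^d$ and $\U_n:=\iv0{n-1}^d$, and we write $\Lang_n(X)$ for the set of patterns on $\U_n$ that appear in some configuration of $X$. The set of configurations which avoid a set $\F$ of finite patterns is written $X_\F$. A shift is \emph{of finite type} if it has this form with $\F$ finite.

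A \emph{subsystem} of $X$ is a shift contained in $X$. The set $\Sub(X)$ of all subsystems, $X$ included, is ordered by inclusion. A \emph{maximal subsystem} is a maximal element of $\Sub(X)\setminus\{X\}$. The shift $X$ is \emph{minimal} if $\Sub(X)=\{X\}$, and \emph{transitive} if it has a dense orbit. By Baire's theorem, $X$ is transitive if and only if any two finite patterns of $X$ appear in a common one.

\subsubsection{The space $\mathcal S^d$}

The sets $\{Z:\Lang_n(Z)=\Lang_n(X)\}$ are clopen and form a basis of the Hausdorff topology on $\mathcal S^d$. We set $\mathcal S^d(\A):=\Sub(\A^{\Z^d})$. The following observation is in \cite{GN}.

\begin{lemma}\label{lem.open}
The set $\Sub(X)$ is closed in $\mathcal S^d$. It is open if and only if $X$ is of finite type.
\end{lemma}

\begin{proof}
We have $Z\subset X$ if and only if $\Lang_n(Z)\subset\Lang_n(X)$ for all $n$, and one value of $n$ suffices when $X$ is of finite type. Conversely, the shifts of finite type whose allowed patterns are those of $\Lang_n(X)$ contain $X$ and converge to it. If $\Sub(X)$ is open, one of them equals $X$.
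\end{proof}

\subsection{Effectively closed sets}

We refer to \cite{Rogers} for computability theory. For a set $U$ of binary words, $[U]$ is the set of infinite sequences with a prefix in $U$. A subset of $\{0,1\}^\N$ is \emph{effectively closed} if its complement is $[U]$ for a computably enumerable (c.e.) set $U$. Equivalently, it is the set of infinite branches of a computable tree. The set $P_e$ is the one given by the $e$-th c.e.\ set of words. We use three standard consequences of compactness:
\begin{itemize}
\item the relation $P_e=\emptyset$ is c.e.;
\item a clopen subset of an effectively closed set is effectively closed;
\item a computable bijection between effectively closed sets is a homeomorphism, and its inverse is computable.
\end{itemize}

\begin{notation}
For a sequence $(Q_n)_n$ of subsets of $\{0,1\}^\N$, we set $\langle Q_n\rangle_n:=\{1^\infty\}\cup\bigcup_n1^n0Q_n$. This set is effectively closed when the $Q_n$ are, uniformly in $n$. In particular $\HH=\langle P_e\rangle_e$ is effectively closed.
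\end{notation}

Fix $\A$ and list the patterns on the cubes $\U_n$, $n\ge1$, by increasing size. The \emph{code} of $X\in\mathcal S^d(\A)$ is the binary sequence which records those that appear in $X$. A set of such patterns comes from a shift if and only if it contains a pattern on $\U_1$, it is closed under taking cubic subpatterns, and each of its elements of side $n$ is the central part of an element of side $n+2$. Hence the codes form an effectively closed set, homeomorphic to $\mathcal S^d(\A)$. We identify shifts with their codes. In particular $\Sub(X)$ is effectively closed when $X$ is of finite type.

An \emph{isomorphism} between two effectively closed sets equipped with partial orders is a computable bijection which is an order isomorphism.

\subsection{The Cantor-Bendixson rank}

For a topological space $S$, let $S^{(0)}:=S$, let $S^{(\alpha+1)}$ be the set of non-isolated points of $S^{(\alpha)}$, and take intersections at limit ordinals. The \emph{rank} of $S$ is the least $\alpha$ such that $S^{(\alpha+1)}=S^{(\alpha)}$, and this set is the \emph{residue} of $S$. If $O\subset S$ is open, then $O^{(\alpha)}=O\cap S^{(\alpha)}$ for all $\alpha$.

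\begin{theorem}[C.~Spector, \cite{Spector}]\label{thm.spector}
Let $\Gamma$ be a monotone operator on the subsets of $\N$ such that the relation $n\in\Gamma(U)$ is $\Pi^1_1$. The sequence $U_\alpha:=\bigcup_{\beta<\alpha}\Gamma(U_\beta)$ is constant from $\alpha=\CK$ on, and its final value is a $\Pi^1_1$ set.
\end{theorem}

The following consequence goes back to Kreisel \cite{Kreisel}.

\begin{lemma}\label{lem.kreisel}
An arithmetical set $S\subset\{0,1\}^\N$ has rank at most $\CK$, and its residue is $S\setminus[U]$ for some $\Pi^1_1$ set of words $U$.
\end{lemma}

\begin{proof}
Let $\Gamma(U)$ be the set of words which are a prefix of at most one point of $S\setminus[U]$. This operator is monotone and $\Pi^1_1$. We have $U\subset\Gamma(U)$, and $S\setminus[\Gamma(U)]$ is the set of non-isolated points of $S\setminus[U]$. By induction $S^{(\alpha)}=S\setminus[U_\alpha]$, and Theorem~\ref{thm.spector} applies.
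\end{proof}

\section{Realization of sets of subsystems}\label{sec.realization}

We prove a statement more general than Theorem~\ref{thm:C}, in which $P$ is replaced with a Bratteli diagram. Diagrams are introduced in Section~\ref{sec.aux}. We define a sequence of shifts of finite type in Section~\ref{sec.construction}, show that each of them simulates the next in Section~\ref{sec.structure}, and describe their subsystems in Section~\ref{sec.subsystems}. Unless stated otherwise, $d=2$ in this section.

\subsection{Auxiliary results}\label{sec.aux}

\begin{definition}
A \textbf{diagram} is a sequence $D=(V_k,R_k)_{k\ge k_1}$, where $V_k$ is a finite non-empty initial segment of $\N$ and $R_k$ assigns to each $b\in V_{k+1}$ a set $R_k(b)\subset V_k$ which contains $0$. For $C\subset V_{k+1}$ we set $R_k(C):=\bigcup_{b\in C}R_k(b)$. A sequence $(C_k)_k$ of non-empty sets $C_k\subset V_k$ is \textbf{coherent} when $C_k=R_k(C_{k+1})$ for all $k$. We write $\mathcal C(D)$ for the set of coherent sequences, ordered by termwise inclusion.
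\end{definition}

Every term of a coherent sequence contains $0$. When $D$ is computable, $\mathcal C(D)$ is effectively closed, for the obvious binary coding. Deleting finitely many levels of $D$ does not change $\mathcal C(D)$ up to isomorphism. We call $D$ \emph{slow} when $|V_k|\le k$ and $(V_k,R_k)$ can be computed in time polynomial in $k$.

\begin{lemma}\label{lem.slow}
For every computable diagram $D$, there is a slow diagram $D'$ such that $\mathcal C(D')$ is isomorphic to $\mathcal C(D)$.
\end{lemma}

\begin{proof}
Run a machine which prints the levels of $D$ in order, each level consisting of the list of the elements of $V_n$ and of the table of $R_{n-1}$. For large $k$, let $\nu(k)$ be the index of the last level completed within $k$ steps. Then $|V_{\nu(k)}|\le k$, $\nu(k+1)-\nu(k)\in\{0,1\}$ and $\nu(k)\to\infty$. Set $V'_k:=V_{\nu(k)}$. Set $R'_k:=R_{\nu(k)}$ if $\nu(k+1)>\nu(k)$, and $R'_k(b):=\{0,b\}$ otherwise. This diagram is slow. Its coherent sequences are the sequences $(C_{\nu(k)})_k$ with $(C_n)_n\in\mathcal C(D)$.
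\end{proof}

\begin{lemma}\label{lem.subst}
Let $X,Y$ be shifts of finite type and $N\ge1$. Let $\Phi:Y\to X$ be a continuous injection such that $\Phi\circ\sigma^{\bu}=\sigma^{N\bu}\circ\Phi$ for all $\bu$. Assume that $X$ is the disjoint union of the sets $\sigma^{\bp}\Phi(Y)$, $\bp\in\U_N$. Then
\[\widehat\Phi:Z\mapsto\bigcup_{\bp\in\U_N}\sigma^{\bp}\Phi(Z)\]
is an isomorphism from $\Sub(Y)$ to $\Sub(X)$. It maps the orbit closure of $y$ to the orbit closure of $\Phi(y)$.
\end{lemma}

\begin{proof}
The set $\widehat\Phi(Z)$ is the least subsystem containing $\Phi(Z)$, which gives the last assertion. By the hypothesis on $X$, the map $Z\mapsto\Phi^{-1}(Z)$ is the inverse of $\widehat\Phi$, and both maps are increasing. By compactness $\Phi$ is given by a finite local rule, so $\widehat\Phi$ is computable.
\end{proof}

\subsection{Construction}\label{sec.construction}

We fix a slow diagram $D$ and define shifts of finite type $X_k$. A configuration of $X_k$ will be a grid of large squares, called macro-tiles, each of which represents a $3\times3$ pattern of $X_{k+1}$. Some symbols of $X_k$, the markers, are indexed by $V_k$. Every macro-tile will contain every marker-free $4\times4$ pattern of $X_k$, while the markers it contains are dictated by $R_k$. The layout is shown in Figure~\ref{fig.macro}.

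\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27]
\fill[gray!20] (0,0) rectangle (16,2.5);
\fill[gray!20] (0,0) rectangle (2.5,16);
\fill[gray!60] (0,0) rectangle (2.5,2.5);
\draw (0,0) rectangle (16,16);
\draw (4,4) rectangle (12,12);
\foreach \x in {0,...,3}{\foreach \y in {0,...,3}{
\draw (4.5+2*\x,4.5+2*\y) rectangle (5.5+2*\x,5.5+2*\y);}}
\foreach \x in {0.8,1.4,2.0}{\fill (\x,3.2) circle (0.18);}
\node at (13,8) {$\G$};
\end{tikzpicture}
\caption{A macro-tile, not to scale. The computation is in dark gray, the two strips carrying its input are in light gray, and the dots are markers. The white part is the passive zone, which contains the square $\G$ and its slots.}\label{fig.macro}
\end{figure}

\subsubsection{Symbols and markers}

A \emph{window} is a pattern on $\B_1$ or on one of its translates. Set $I:=\{0,1\}^{\B_1}\cup\{\circ,\bullet\}$. Our Turing machines have input alphabet $I$ and are deterministic. They have a single tape indexed by $\N$, whose left end the head never crosses, and their halting configurations repeat forever.

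Until Lemma~\ref{lem.machine}, $\mathfrak M$ is an arbitrary such machine. Let $Q$ be the set of possible contents of a cell: a tape letter, together with the state if the head is there. The blank letter is $\square$. The transition table gives a map $f:Q^3\to Q$ which computes the next content of a cell from the present contents of this cell and of its two neighbors, the cell $-1$ being counted as blank. Set
\[\Delta:=(I\cup\{\square\})^2\times Q,\qquad M_k:=2^k,\qquad N_k:=4^k,\]
\[n_k:=4k+\lceil\log_2|\Delta|\rceil,\qquad m_k:=n_{k+1}+4k+3.\]
We only consider integers $k\ge k_1$ such that
\begin{equation}\label{eq.large}
m_k\le M_k,\qquad M_k+8\le N_k/4,\qquad 2(M_k+3)N_k|\Delta|^{16}\le(N_k/16)^2 .
\end{equation}
These conditions hold for all large $k$. We write $M,N$ for $M_k,N_k$ when $k$ is clear.

The alphabet of level $k$ is $\Sigma_k:=\U_N\times\Delta$. The components of a symbol $(\bp,h,v,q)$ are its \emph{address}, its \emph{row letter}, its \emph{column letter} and its \emph{tape content}. We write each symbol as a word of $n_k$ bits, with the address in binary. The \emph{blank} symbol of address $\bp$ is $(\bp,\square,\square,\square)$. The \emph{passive zone} is $\iv M{N-1}^2$.

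For $a\in V_k$ set $i_a:=n_{k+1}+4a+3$, so that $\iv{i_a-3}{i_a+3}\subset\iv{n_{k+1}}{m_k-1}$. The \emph{marker} of index $a$ is the symbol
\[t_{k,a}:=\big((i_a,M+3),\square,\bullet,\square\big).\]
Its \emph{label} is $a$. All other symbols of $\Sigma_k$ have label $0$.

\begin{notation}
Let $W\in\Sigma_{k+1}^{\B_1}$ be a window whose central symbol has label $b$. We define a word $c_k(W)=c_0\dots c_{m_k-1}\in I^{m_k}$ as follows. For $i<n_{k+1}$, the letter $c_i\in\{0,1\}^{\B_1}$ lists the $i$-th bits of the nine symbols of $W$. For $i\ge n_{k+1}$, we set $c_i:=\bullet$ if $i=i_a$ for some $a\in R_k(b)$, and $c_i:=\circ$ otherwise.
\end{notation}

\subsubsection{Plain patterns}

Consider the following rules, stated for a symbol $((i,j),h,v,q)$ of $\Sigma_k$.
\begin{enumerate}[(P1)]
\item Its right and upper neighbors have addresses $(i+1,j)$ and $(i,j+1)$ modulo $N$.
\item We have $h\ne\square$ if and only if $j<m_k$, and $v\ne\square$ if and only if $i<m_k$. If $i=j$ then $h=v$. If $i<N-1$, the right neighbor has row letter $h$. If $j<N-1$, the upper neighbor has column letter $v$.
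\item If $i=N-1$ and $j<n_{k+1}$, then $h$ and the row letter $h'$ of the right neighbor are in $\{0,1\}^{\B_1}$, and $h(\bw+\be_1)=h'(\bw)$ whenever both sides are defined. If $j=N-1$ and $i<n_{k+1}$, the same holds with column letters, the upper neighbor and $\be_2$.
\item If $i\ge M$ or $j\ge M$, then $q=\square$. If $i<M$ and $j=0$, then $q$ is the letter $v$, together with the head in its initial state if $i=0$. If $i<M$ and $0<j<M$, then $q$ is the image under $f$ of the tape contents of the three neighbors in the row below. The content $q$ never carries the rejecting state.
\end{enumerate}
A pattern is \emph{plain} if it satisfies each of these conditions wherever the symbols involved all lie in its support. Each condition fits in a window, so a configuration is plain if and only if its windows are.

By (P1), a plain configuration is a grid of $N\times N$ squares in which the address of a symbol is its position. By (P2), each square carries a word $c\in I^{m_k}$, the letter $c_i$ being written along row $i$ and along column $i$. By (P4), its part $\U_M$ shows the computation of $\mathfrak M$ on $c$ at times $0,\dots,M-1$, and this computation has not rejected. The square is therefore determined by $c$, and we call it the \emph{plain square} of $c$. It is blank on the passive zone. Finally, when two adjacent squares carry $c_k(W)$ and $c_k(W')$, rule (P3) says exactly that $W$ and $W'$ agree on their overlap, if their centers are placed next to each other in the same way.

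\subsubsection{Slots}

Set $\G:=\iv{N/4}{3N/4-1}^2$ and $\G^+:=\G+\B_2$. The set $\G^+$ lies in the passive zone. Cut $\G$ into $(N/16)^2$ squares of side $8$, and call the central $4\times4$ part of each of them a \emph{slot}.

A \emph{candidate} is a pattern on $\U_4$ which satisfies (P1) and has at least one address outside the passive zone. A \emph{sample} is a plain candidate which contains no marker. Each address in a candidate has a coordinate in $\iv0{M+2}\cup\iv{N-3}{N-1}$, and hence lies outside $\G^+$. The lower left address of a candidate has a coordinate in $\iv0{M-1}\cup\iv{N-3}{N-1}$. So there are at most $2(M+3)N|\Delta|^{16}$ candidates, and by \eqref{eq.large} there are at least as many slots.

Number the slots lexicographically. Number the candidates lexicographically as well, first by their lower left address and then by their components in $\Delta$. We define a pattern $E_k$ on the passive zone. Start from the blank symbols, each at its own address. Then, for each $s$ such that the $s$-th candidate is a sample, write this sample in the $s$-th slot. We say that this slot is \emph{filled}. The pattern $E_k$ has the following properties.
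\begin{enumerate}[(E1)]
\item Every sample appears in $E_k$, and no marker does.
\item If $E_k$ has a symbol of address $\bp\in\G^+$ at some position, then this position is $\bp$ and is not in a filled slot.
\item Let $\G_0$ be the set obtained from $\G$ by removing the filled slots. Then $\G_0$ is connected for nearest-neighbor adjacency, and $\G^+=\G_0+\B_2$.
\end{enumerate}

\begin{definition}
A window over $\Sigma_k$ is \textbf{allowed} in the following two cases:
\begin{enumerate}[(a)]
\item none of its addresses is in $\G$, and it is plain;
\item one of its addresses is in $\G$, and it appears in $E_k$.
\end{enumerate}
A configuration, or a pattern on a rectangle, is \textbf{valid} when all its windows are allowed. We write $X_k$ for the set of valid configurations.
\end{definition}

\subsubsection{Choice of the machine}

\begin{lemma}\label{lem.machine}
There exist a machine $\mathfrak M$ and an integer $k_0\ge k_1$ such that the following holds for all $k\ge k_0$. The conditions \eqref{eq.large} are satisfied. On every input $c\in I^{m_k}$, the machine halts in fewer than $M_k$ steps. It accepts if and only if $c=c_k(W)$ for some allowed window $W$ over $\Sigma_{k+1}$.
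\end{lemma}

\begin{proof}
The definitions above refer to the transition table of $\mathfrak M$, but never require running it. Consider the following algorithm, whose input is the description of a machine and a word $c$. It computes $\Delta$ and $f$, and looks for $k\ge k_1$ with $m_k=|c|$. It rejects if there is none, or if \eqref{eq.large} fails for $k$ or $k+1$. It then reads a window $W$ over $\Sigma_{k+1}$ from the first $n_{k+1}$ letters of $c$, and rejects if this is impossible. It accepts if and only if $c=c_k(W)$ and $W$ is allowed.

For a fixed description, this takes time polynomial in $|c|$. Indeed, $k\le|c|$, addresses have $O(k)$ bits and $D$ is slow. So we can compute $c_k(W)$, recognize markers and test whether a pattern of bounded size is plain, all in polynomial time. The number of the slot containing a given position, and the candidate with this number, are obtained by a bounded number of arithmetic operations on integers of $O(k)$ bits. Hence any given symbol of $E_{k+1}$ is computed in polynomial time. In case (b), by (E2), an address in $\G$ tells us with which nine symbols of $E_{k+1}$ the window must be compared.

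By the construction in the proof of Kleene's recursion theorem \cite[Section~6.1]{Sipser}, there is a machine $\mathfrak M$ which writes its own description next to its input and then runs a one-tape version of this algorithm. It runs in polynomial time. Since $m_k=O(k)$ and $M_k=2^k$, every sufficiently large $k_0$ works.
\end{proof}

We fix $\mathfrak M$ and $k_0$, and from now on $k\ge k_0$.

\subsection{The hierarchical structure}\label{sec.structure}

Let $W$ be an allowed window over $\Sigma_{k+1}$. Its \emph{macro-tile} is the plain square of $c_k(W)$, with the passive zone overwritten by $E_k$. Let $y$ be a valid configuration or rectangular pattern over $\Sigma_{k+1}$. We define $\Phi_k(y)$ by placing on $N\bu+\U_N$ the macro-tile of the window of $y$ centered at $\bu$, for each $\bu$ such that this window lies in the support of $y$. The map $\Phi_k$ is continuous and satisfies $\Phi_k\circ\sigma^{\bu}=\sigma^{N\bu}\circ\Phi_k$.

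\begin{lemma}\label{lem.valid}
If $y$ is valid, then $\Phi_k(y)$ is valid.
\end{lemma}

\begin{proof}
Before the slots are filled, the pattern is plain. Consider a window which meets no filled slot. It is plain. If it has an address in $\G$, then it lies in the part $\G^+$ of a macro-tile and so appears in $E_k$. In both cases it is allowed.

A window which meets a filled slot lies in the $8\times8$ square of this slot, so it appears in $E_k$. If it is not contained in the slot, it has an address in $\G$ and satisfies (b). Otherwise it is part of a sample and satisfies (a).
\end{proof}

\begin{lemma}\label{lem.decomposition}
The map $\Phi_k$ is injective on $X_{k+1}$, and $X_k$ is the disjoint union of the sets $\sigma^{\bp}\Phi_k(X_{k+1})$, $\bp\in\U_N$.
\end{lemma}

\begin{proof}
These sets are contained in $X_k$ by Lemma~\ref{lem.valid}. Let $x\in X_k$. Call $\bz\in\Z^2$ an \emph{anchor} if $x_{\bz+\bp}=E_k(\bp)$ for all $\bp\in\G^+$.
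\begin{enumerate}
\item \textbf{If $x_{\bu}$ has an address $\bp\in\G$, then $\bu-\bp$ is an anchor.} Every window containing $\bu$ satisfies (b). By (E2), we have $\bp\in\G_0$ and $x_{\bu+\bw}=E_k(\bp+\bw)$ for all $\bw\in\B_2$. In particular, if $\bp'\in\G_0$ is adjacent to $\bp$, then $x_{\bu-\bp+\bp'}$ has address $\bp'$, and the same argument applies to it. The claim follows from (E3).

\item \textbf{For distinct anchors $\bz,\bz'$, the squares $\bz+\G^+$ and $\bz'+\G^+$ are disjoint.} Otherwise a corner $\bz+\bp$ of the first is a point $\bz'+\bp'$ of the second. Then $E_k(\bp')=E_k(\bp)$ has address $\bp\in\G^+$. By (E2) we get $\bp'=\bp$, and so $\bz=\bz'$.

\item \textbf{Emptying the slots gives a plain configuration.} For every anchor $\bz$ and every $\bp\in\G$, replace $x_{\bz+\bp}$ with the blank symbol of address $\bp$. By point 2 this defines a configuration $x^\circ$, which is blank with consecutive addresses on each $\bz+\G^+$. A window which meets some $\bz+\G$ lies in $\bz+\G^+$, so it is plain in $x^\circ$. Any other window is unchanged. It has no address in $\G$ by point 1, so it is plain by (a).

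\item \textbf{The configuration $x$ is a grid of macro-tiles.} By point 3, $x^\circ$ is a grid of plain squares, and every anchor is the lower left corner of one of them. Conversely, let $\bz$ be such a corner and $\bp\in\G$. If $\bz+\bp\in\bz'+\G$ for an anchor $\bz'$, comparing addresses in $x^\circ$ gives $\bz=\bz'$. If not, $x_{\bz+\bp}$ has address $\bp$ and point 1 applies. So $\bz$ is an anchor in both cases, and $x$ is obtained from $x^\circ$ by writing $E_k$ in every square. By Lemma~\ref{lem.machine}, each square carries a word $c_k(W)$ with $W$ allowed. By (P3), adjacent windows agree on their overlap, so they are the windows of a configuration $y\in X_{k+1}$. Thus $x$ is a translate of $\Phi_k(y)$.
\end{enumerate}
Finally, in $\sigma^{\bp}\Phi_k(y)$ any symbol with an address in $\G$ determines $\bp\in\U_N$, by (E2). The bottom rows of the macro-tiles then determine $y$.
\end{proof}

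\begin{notation}
For $a\in V_k$, let $U_{k,a}$ be the following pattern on $\B_3$. Its center is $t_{k,a}$, its addresses satisfy (P1), and its row letters and tape contents are blank. Its column letters are $\bullet$ in the middle column and $\circ$ in the other ones.
\end{notation}

This pattern is plain and has no address in $\G$, so it is valid. Its only marker is its center. The next lemma follows directly from the definition of $c_k(W)$ and from (E1).

\begin{lemma}\label{lem.markers}
Let $W$ be an allowed window whose central symbol has label $b$. The marker $t_{k,a}$ occurs in the macro-tile of $W$ if and only if $a\in R_k(b)$. In this case it occurs only at its own address, where it is the center of a copy of $U_{k,a}$.
\end{lemma}

\begin{lemma}\label{lem.path}
Let $(C_k)_k$ be coherent, and let $a_k\in C_k$ satisfy $a_k\in R_k(a_{k+1})$ for all $k\ge k_0$. There exist configurations $x^k\in X_k$ such that $x^k$ contains $t_{k,a_k}$, all its labels are in $C_k$, and it is a translate of $\Phi_k(x^{k+1})$.
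\end{lemma}

\begin{proof}
Set $U_k:=U_{k,a_k}$ and $\Psi_k:=\sigma^{\bp_k}\circ\Phi_k$, where $\bp_k$ is the address of $t_{k,a_k}$. By Lemma~\ref{lem.markers}, $\Psi_k(U_{k+1})$ extends $U_k$. The map $\Psi_k$ preserves validity and the relation of extension. If the support of $y$ contains $\B_r$ with $r\ge3$, then the support of $\Psi_k(y)$ contains $\B_{(r-1)N}\supset\B_{r+1}$. Hence the valid patterns
\[U_k,\quad\Psi_k(U_{k+1}),\quad\Psi_k\Psi_{k+1}(U_{k+2}),\quad\dots\]
increase to a configuration $x^k\in X_k$, and $x^k=\Psi_k(x^{k+1})$.

For every $n$, the labels of $U_n$ are $0$ and $a_n$, which are in $C_n$. By Lemma~\ref{lem.markers}, if the labels of $y$ are in $C_{n+1}$, then those of $\Psi_n(y)$ are in $R_n(C_{n+1})=C_n$. So all the labels of $x^k$ are in $C_k$.
\end{proof}

The sets $C_k:=\bigcup_{n\ge k}R_k\cdots R_n(0)$ form a coherent sequence, to which the lemma applies with $a_k=0$. Hence every $X_k$ is non-empty, and is a shift of finite type.

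\subsection{Description of the subsystems}\label{sec.subsystems}

For $Y\in\Sub(X_k)$, let $\Lambda(Y)\subset V_k$ be the set of labels of the symbols which occur in $Y$. Since $t_{k,0}$ occurs in every macro-tile, $\Lambda(Y)$ is also the set of $a$ such that $t_{k,a}$ occurs in $Y$.

\begin{lemma}\label{lem.four}
For $Y\in\Sub(X_k)$, the set $\Lang_4(Y)$ consists of the patterns on $\U_4$ which appear in $E_k$ or in some $U_{k,a}$ with $a\in\Lambda(Y)$.
\end{lemma}

\begin{proof}
All these patterns appear in $Y$, by Lemmas~\ref{lem.decomposition} and~\ref{lem.markers}. Conversely, consider a $4\times4$ square in a configuration of $Y$. If it lies in the passive zone of a macro-tile, its content appears in $E_k$. Otherwise it meets no slot, and its content is a plain candidate. If this candidate has no marker, it is a sample and appears in $E_k$ by (E1). If it contains $t_{k,a}$, then $a\in\Lambda(Y)$, and the square lies in the copy of $U_{k,a}$ centered at this marker.
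\end{proof}

\begin{theorem}\label{thm.diagram}
For every computable diagram $D$ and every $d\ge2$, there is a shift of finite type $X\subset\{0,1\}^{\Z^d}$ such that $\Sub(X)$ is isomorphic to $\mathcal C(D)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.slow} we may assume that $D$ is slow. We perform the construction and then delete the levels of $D$ below $k_0$. By Lemmas~\ref{lem.subst} and~\ref{lem.decomposition}, each $\widehat\Phi_k$ is an isomorphism from $\Sub(X_{k+1})$ to $\Sub(X_k)$. For $Z\in\Sub(X_{k_0})$, define $Z^k\in\Sub(X_k)$ by $Z^{k_0}:=Z$ and $Z^k=\widehat\Phi_k(Z^{k+1})$. By Lemma~\ref{lem.markers}, the sequence $C(Z):=(\Lambda(Z^k))_k$ is coherent. The map $Z\mapsto C(Z)$ is increasing.
\begin{enumerate}
\item \textbf{The sequence $C(Z)$ determines $Z$.} Let $r\ge4$. A square of side $r+1$ is covered by a square of $(r-2)\times(r-2)$ macro-tiles. Hence $\Lang_{r+1}(Z^k)$ is the set of patterns on $\U_{r+1}$ which appear in some $\Phi_k(y)$ with $y\in\Lang_r(Z^{k+1})$. By induction and Lemma~\ref{lem.four}, $\Lang_{4+k-k_0}(Z)$ is an increasing function of $\Lambda(Z^k)$, computable uniformly in $k$. Therefore $C(Z)\le C(Z')$ implies $Z\subset Z'$, and $Z$ is computable from $C(Z)$.

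\item \textbf{Every coherent sequence $(C_k)_k$ is obtained.} Let $n\ge k_0$ and $a\in C_n$. Set $a_n:=a$, and $a_k:=0$ for $k<n$. By coherence we can choose successively $a_{k+1}\in C_{k+1}$ with $a_k\in R_k(a_{k+1})$, for $k\ge n$. Take the configurations $x^k$ of Lemma~\ref{lem.path}, and let $Z_{n,a}$ be the orbit closure of $x^{k_0}$. By Lemma~\ref{lem.subst}, $Z_{n,a}^k$ is the orbit closure of $x^k$. So $\Lambda(Z^k_{n,a})\subset C_k$ for all $k$, and $a\in\Lambda(Z^n_{n,a})$. Let $Z$ be the closure of the union of all the $Z_{n,a}$. Order isomorphisms preserve suprema, so $Z^k$ is the closure of the union of the $Z^k_{n,a}$. Thus $\Lambda(Z^k)=C_k$ for all $k$.

\item \textbf{Alphabet and dimension.} We have shown that $\Sub(X_{k_0})$ is isomorphic to $\mathcal C(D)$. Identify $\Sigma_{k_0}$ with $\iv1r$. Replace each symbol $s$ with the binary block on $\U_{r+4}$ which equals $1$ exactly on $\U_2$ and at $(s+2,s+2)$. Let $X$ be the set of translates of the configurations obtained in this way from $X_{k_0}$. In such a configuration, the $2\times2$ squares of $1$'s are exactly the lower left corners of the blocks. Hence $X$ is defined by two local rules: every square of side $r+5$ contains a $2\times2$ square of $1$'s, and each of these is the corner of the central block in the image of an allowed window. So $X$ is of finite type, and Lemma~\ref{lem.subst} shows that $\Sub(X)$ is isomorphic to $\Sub(X_{k_0})$. For $d>2$, extend the configurations so that they are constant along $\be_3,\dots,\be_d$. This gives a shift of finite type with an isomorphic set of subsystems.\qedhere
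\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $T$ be a computable tree whose set of infinite branches is $P$. Let $V_k$ be the set of words of length $k$ in $T$, numbered from $0$ in lexicographic order. For $w\in V_{k+1}$, set $R_k(w):=\{u\in V_k:u\le w|_k\}$, where $w|_k$ is the prefix of length $k$. This defines a computable diagram $D$.

Let $(C_k)_k$ be coherent and set $w_k:=\max C_k$. Then $C_k=R_k(w_{k+1})$, and in particular $w_k=w_{k+1}|_k$. Hence there is a unique $z\in P$ such that $C_k=\{u\in V_k:u\le z|_k\}$ for all $k$. Conversely, this formula defines a coherent sequence for every $z\in P$. We obtain an isomorphism from $(P,\le)$ to $\mathcal C(D)$, and Theorem~\ref{thm.diagram} concludes.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} describes all the chains of subsystems. Indeed, if $X$ is of finite type and $\Sub(X)$ is totally ordered, then inclusion coincides with the lexicographic order on the effectively closed set of codes.
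\end{remark}

\begin{remark}\label{rem.transitive}
When $\Sub(X)$ is totally ordered, every $Z\in\Sub(X)$ has at most one maximal subsystem. Moreover $Z$ is transitive: the orbit closures of any two of its configurations are comparable, so any two finite patterns of $Z$ appear in a common configuration.
\end{remark}

\section{The topology of $\mathcal S^d$ for $d\ge2$}\label{sec.topology}

Throughout this section $d\ge2$ and $|\A|\ge2$. We compute the rank in Section~\ref{sec.rank} and the homeomorphism type in Section~\ref{sec.type}. Section~\ref{sec.residue} concerns the residue and the closure of the isolated points.

\subsection{On the Cantor-Bendixson rank}\label{sec.rank}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{Upper bound.} For each alphabet $\A$, the set $\mathcal S^d(\A)$ is effectively closed. The set $\mathcal T^d\cap\mathcal S^d(\A)$ is arithmetical, since transitivity means that any two patterns of the shift appear in a third one. By Lemma~\ref{lem.kreisel} both have rank at most $\CK$. These sets form open covers of $\mathcal S^d$ and $\mathcal T^d$, which therefore satisfy the same bound.

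\textbf{Lower bound.} Let $1\le\alpha<\CK$, and take a computable well-ordering of $\N$ of type $\omega^\alpha$. The characteristic sequences of its initial segments form an effectively closed set $P$. The map sending $\beta$ to the initial segment of type $\beta$ is a continuous bijection from the compact ordinal space $\omega^\alpha+1$ to $P$. So $P^{(\alpha)}$ is a single point and $P^{(\alpha+1)}$ is empty. Apply Theorem~\ref{thm:C} to $P$, using two symbols of $\A$. By Lemma~\ref{lem.open} and Remark~\ref{rem.transitive}, $\Sub(X)$ is an open subset of each of the three spaces. Their ranks thus exceed $\alpha$.
\end{proof}

\subsection{On the homeomorphism type}\label{sec.type}

For effectively closed sets $P,Q$, we write $P\cong Q$ when they are computably homeomorphic, and we set $P\oplus Q:=0P\cup1Q$. This operation is commutative and associative up to $\cong$.

\begin{definition}
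An effectively closed set $S$ is \textbf{universal} when every effectively closed set is computably homeomorphic to a clopen subset of $S$.
\end{definition}

The set $\HH$ is universal by construction. The next lemma is a standard absorption argument; compare the uniqueness results for algebras of sentences in \cite{Hanf,HM}.

\begin{lemma}\label{lem.universal}
Every universal set $S$ satisfies $S\cong\HH$.
\end{lemma}

\begin{proof}
Let $P$ be effectively closed and set $P^*:=\langle P\rangle_n$, so that $P\oplus P^*=P^*$. Since $S$ is universal, $S\cong P^*\oplus Q$ for some effectively closed $Q$. Hence $P\oplus S\cong P\oplus P^*\oplus Q\cong S$. Taking $P=\HH$ gives $\HH\oplus S\cong S$. Exchanging the roles of $S$ and $\HH$ gives $S\oplus\HH\cong\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:C} and Lemma~\ref{lem.open}, the effectively closed set $\mathcal S^d(\A)$ is universal. So $\mathcal S^d(\A)\cong\HH$ by Lemma~\ref{lem.universal}. Now set $K_1:=\mathcal S^d(\iv{-1}1)$ and, for $n\ge2$,
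\[K_n:=\mathcal S^d(\iv{-n}n)\setminus\mathcal S^d(\iv{-n+1}{n-1}).\]
These sets form a clopen partition of $\mathcal S^d$. Each $K_n$ is effectively closed and contains $\mathcal S^d(\{-n,n\})$ as a clopen subset. Hence it is universal, and $K_n\cong\HH$.
\end{proof}

\subsection{On the residue and the closure of the isolated points}\label{sec.residue}

Besides the value $\omega$ for the rank, the conjecture in \cite[Section~6]{GN} makes two assertions. The first is that the residue is the closure of the set of shifts with infinitely many maximal subsystems. The second implies that a shift outside the residue is a finite union of shifts of finite type. The two examples below show that neither holds.

\begin{example}
Apply Theorem~\ref{thm:C} to $P=\{0,1\}^\N$. Then $\Sub(X)$ is open and has no isolated point, so it lies in the residue. By Remark~\ref{rem.transitive}, it does not meet the closure of the set of shifts with two or more maximal subsystems.
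\end{example}

\begin{example}
Apply Theorem~\ref{thm:C} to $P=\{0^\infty\}\cup\{0^n1^\infty:n\in\N\}$, and set $Y_n:=\theta(0^n1^\infty)$ and $Y:=\theta(0^\infty)$. The set $\Sub(X)$ is open, compact and countable, so $Y$ is not in the residue. The shifts $Y_n$ converge to $Y$ and are not contained in it, so $Y$ is not of finite type. Since $Y$ is minimal, it is not a union of shifts of finite type either.

Moreover, $Y_0=X$ is of finite type and each $Y_{n+1}$ is the unique maximal subsystem of $Y_n$. The existence of such a sequence was another question of \cite{GN}.
\end{example}

For Theorem~\ref{thm:D} we need a uniform version of Theorem~\ref{thm:C}.

\begin{lemma}\label{lem.uniform}
Given $e$ such that $P_e\ne\emptyset$, one can compute a finite set $\F$ of binary patterns such that some open neighborhood of $X_\F$ in $\mathcal S^d$ is homeomorphic to $P_e$, by a map which sends $X_\F$ to $\max P_e$.
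\end{lemma}

\begin{proof}
Fix once and for all $X=X_{\F_0}$ and $\theta$ given by Theorem~\ref{thm:C} for $P=\HH$. Let $J$ be the set of points of $\HH$ which do not begin with $1^{e+1}$. It is a clopen initial segment of $\HH$, with maximum $z:=1^e0\max P_e$. So $\Sub(\theta(z))=\theta(J)$ is open, and $\theta(z)$ is of finite type by Lemma~\ref{lem.open}.

A finite set $\F\supset\F_0$ defines $\theta(z)$ if and only if the conditions ``$\theta(z')$ avoids $\F$'' and ``$z'\in J$'' agree for all $z'\in\HH$. The set of $z'$ where they disagree is effectively closed, uniformly in $e$ and $\F$, so its emptiness is c.e. A suitable $\F$ exists, and we can therefore find one by search. The required neighborhood is $\theta(1^e0P_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The three properties are local, so they can be tested in the open set $S:=\mathcal S^d(\{0,1\})$.

\textbf{Upper bounds.} By compactness, the non-emptiness of $X_\F$ and the appearance of a given pattern in $X_\F$ are $\Pi^0_1$. So the relation ``$w$ is a prefix of the code of $X_\F$'' is $\Delta^0_2$. Call a word $w$ \emph{isolating} if exactly one point of $S$ begins with $w$. This means that $S$ meets $[w]$ and that, of any two incomparable extensions of $w$, one is a prefix of no point of $S$. This condition is $\Pi^0_2$. Property (i) says that some prefix of the code is isolating, which is $\Sigma^0_3$. Property (ii) says that every prefix has an isolating extension, which is $\Pi^0_4$. Property (iii) is $\Sigma^1_1$ by Lemma~\ref{lem.kreisel}.

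\textbf{Lower bounds.} By Lemma~\ref{lem.uniform}, it suffices to prove hardness of the same properties for the point $1^\infty$ in a set $\langle Q_n\rangle_n$. We use that cofiniteness of c.e.\ sets is $\Sigma^0_3$-complete, and that the existence of an infinite branch in a computable tree on $\N$ is $\Sigma^1_1$-complete \cite{Rogers}.
\begin{enumerate}[(i)]
\item Given a c.e.\ set $A$, let $Q_n$ be empty if $n\in A$, and equal to $\{0,1\}^\N$ otherwise. Then $1^\infty$ is isolated if and only if $A$ is cofinite.
\item Consider a statement $\forall m\,\varphi(m)$, where $\varphi$ is $\Sigma^0_3$. Compute c.e.\ sets $A_n$ such that $A_n$ is cofinite if and only if $\varphi(m)$ holds for all $m\le n$. Let $Q_n$ be the set of sequences which vanish on $A_n$. It is non-empty, finite if $A_n$ is cofinite, and without isolated points otherwise. So $1^\infty$ is in the closure of the isolated points if and only if infinitely many $A_n$ are cofinite, that is, if and only if the statement is true.
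\item Given a computable tree $T$ on $\N$, let $Q$ be the set of sequences such that every prefix of the form $0^{a_1}1\cdots0^{a_m}1$ satisfies $(\lfloor a_1/2\rfloor,\dots,\lfloor a_m/2\rfloor)\in T$. Set $Q_n:=Q$ for all $n$. If $T$ has no infinite branch, then $\langle Q_n\rangle_n$ is countable and compact, so its residue is empty. Otherwise $Q$ is uncountable. The residue then meets every $1^n0Q$, and it contains $1^\infty$ because it is closed.\qedhere
\end{enumerate}
\end{proof}

\section{Open questions}\label{sec.questions}

\paragraph*{Sets of subsystems} The shifts of Theorem~\ref{thm.diagram} have a unique minimal subsystem, because every macro-tile contains all the samples.

\begin{question}
Which ordered sets are isomorphic to $\Sub(X)$ for a $\Z^d$-shift of finite type $X$? Does the answer depend on $d\ge2$?
\end{question}

\paragraph*{Subspaces} For transitive shifts we have obtained the rank but not the homeomorphism type. Our construction says nothing about the subspace of minimal shifts.

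\begin{question}
What are the homeomorphism types of $\mathcal T^d$ and of the space of minimal $\Z^d$-shifts?
\end{question}

\paragraph*{Other groups} For a finitely generated group with decidable word problem, the shifts on a given alphabet still form an effectively closed set, so Lemmas~\ref{lem.kreisel} and~\ref{lem.universal} remain available.

\begin{question}
For which of these groups is the space of shifts homeomorphic to $\HH$? Is this the case for all those with undecidable domino problem?
\end{question}

\end{document}
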